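\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\Cl}{\mathcal{C}l}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Multipliers of the Clifford-Fourier transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $m\ge3$ the Clifford-Fourier transform on $\RR^m$ has an unbounded kernel, and its generalized translation is unbounded on $L^p$. We prove that it nevertheless obeys a H\"ormander multiplier theorem, in even and odd dimensions. Every Clifford-valued function satisfying H\"ormander's condition of order $s>m-1$ is a multiplier of $L^p$ for $1<p<\infty$, and the order $m-1$ cannot be lowered. When smoothness is measured in H\"older norms, the critical order is $m|1/p-1/2|$ for each $p$. We also determine all multipliers of $L^1$. It follows that the generalized convolution with a scalar Schwartz function is bounded on $L^p$ for $1<p<\infty$, and is bounded on $L^1$ only if that function is radial.
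\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Much of the usefulness of the Fourier transform
\[
\cF f(\xi)=(2\pi)^{-m/2}\int_{\RR^m}e^{-i\la x,\xi\ra}f(x)\,dx
\]
comes from the $L^p$ theory of the operators $a(D)=\cF^{-1}a\cF$. The basic result is H\"ormander's theorem \cite{Ho}: $a(D)$ is bounded on $L^p$ for $1<p<\infty$ if
\begin{equation}\label{Hor}
[a]_{H^s}:=\sup_{t>0}\|\varphi(|\cdot|)\,a(t\,\cdot)\|_{H^s(\RR^m)}<\infty
\end{equation}
for some $s>m/2$, where $\varphi$ is a fixed bump function on $(0,\infty)$.

Writing $\cF$ as an exponential of the harmonic oscillator leads to many generalized Fourier transforms (see e.g. \cite{BKO,DOV}), and for each of them one would like to have such a theory. The usual obstacle is the associated translation operator. For the Dunkl transform, convolution with radial functions was treated in \cite{TX}, and a multiplier theorem without radial symmetry was obtained much later in \cite{DH}. There the kernel of the transform is at least bounded.

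The Clifford-Fourier transform was introduced by Brackx, De Schepper and Sommen \cite{BDS}. It acts on functions with values in a Clifford algebra by
\[
F=e^{\frac{i\pi}2\Gamma}\cF,\qquad \Gamma=-\sum_{k<l}e_ke_l(x_k\partial_l-x_l\partial_k).
\]
For $m=2$ it is the classical transform in disguise \cite{BDS2}. De Bie and Xu \cite{DX} computed its kernel $K(x,\xi)$ in all even dimensions and found that it grows like $(|x||\xi|)^{(m-2)/2}$. Another derivation is given in \cite{CDL}. De Bie and Xu also defined a translation and a convolution, proved that on radial functions their translation is the ordinary one, and suggested that there should be a harmonic analysis for $F$ resembling the classical one. For functions that are not radial, little is known. De Martino and Y.-Q.~Xu \cite{DMX} recently showed, for even $m$, that the translation preserves the Schwartz class, and obtained a uniform $L^2$ estimate for the translates of a Schwartz function. We know of no earlier $L^p$ theorem, $p\neq2$, for the operators
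\[
T_a=F^{-1}aF
\]
in dimension $m\ge3$ that covers even all $a\in C_c^\infty$.

In this paper we construct this theory for every $m\ge3$. The main result is that $T_a$ is bounded on $L^p$ for all $1<p<\infty$ when \eqref{Hor} holds with
\[
s>m-1
\]
(Theorem \ref{main}), and that this fails for every $s<m-1$ (Theorem \ref{sharp}). The critical order is thus the classical one, $m/2$, increased by the growth exponent $(m-2)/2$ of the kernel. If $H^s$ is replaced by the H\"older space $C^s$, the critical order is $m|1/p-1/2|$ for each $p$, as for the Fourier transform.

At $p=1$ the analogy breaks down. We find all $a$ for which $T_a$ is bounded on $L^1$ (Theorem \ref{L1}), and the only scalar ones are radial. Consequently the convolution of \cite{DX} with an arbitrary scalar Schwartz function is bounded on $L^p$ for $1<p<\infty$, whereas the radial case treated there is exactly the case in which it is bounded on $L^1$ (Theorems \ref{conv} and \ref{noYoung}).

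The failure on $L^1$ rules out the usual proof of the multiplier theorem, in which each dyadic piece of the operator has an integrable kernel. We decompose in the angular momentum as well as in the frequency, and show that each piece is local for its own metric on $\RR^m$. The passage from weighted $L^2$ estimates to square functions follows Stein \cite[Chapter IV]{St}. The separate use of off-diagonal and Plancherel-type estimates is familiar from \cite{DOS}, and iterated commutators are used in the spirit of \cite{Be}.

Section \ref{prelim} fixes the notation, and section \ref{scalar} reduces the problem to a scalar transform. In section \ref{spheres} we estimate the kernel of that transform. The multiplier theorem is proved in section \ref{mult} and its sharpness in section \ref{sharpness}. Section \ref{secL1} deals with $L^1$, and section \ref{secConv} with translation and convolution.

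\section{Preliminaries}\label{prelim}

Throughout, $m\ge3$ and $\lambda=(m-2)/2$. Let $\Cl$ be the complex algebra generated by $e_1,\dots,e_m$ with $e_ke_l+e_le_k=-2\delta_{kl}$. It carries the norm for which the ordered products $e_\mu$, $\mu\subset\{1,\dots,m\}$, are orthonormal. We identify $x\in\RR^m$ with $\sum x_ke_k$, and put $x'=x/|x|$. The unit sphere $\mS$ has its normalized measure, $B_R$ is the ball of radius $R$ about $0$, and $\cS$ is the Schwartz class. The convolution kernel of $a(D)$ is written $\check a$.

An operator on $L^2(\mS)$ acts on functions on $\RR^m$ sphere by sphere. Let $\cH_\ell$ be the space of spherical harmonics of degree $\ell$, let $\Lambda$ be the operator equal to $\ell$ on $\cH_\ell$, and put
\[
A=\Lambda+\lambda,\qquad L_{kl}=x_k\partial_l-x_l\partial_k,\qquad\text{so that}\quad A^2=\lambda^2-\sum_{k<l}L_{kl}^2 .
\]
The \emph{degrees} of a function on $\RR^m$ are those $\ell$ for which its component in $\cH_\ell$ is not zero. By the Fischer decomposition \cite{DSS}, $\cH_\ell\otimes\Cl$ is the sum of two eigenspaces of the self-adjoint operator $\Gamma$, with eigenvalues $-\ell$ and $\ell+m-2$. Moreover $\Gamma x=x(m-1-\Gamma)$.

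Bounded functions of $\Lambda$ and $\Gamma$ commute with $\cF$, with $\Delta$, with dilations and with multiplication by radial scalar functions. In particular they commute with $\Delta-|x|^2$, and so they preserve $\cS$.

\begin{defn}
Put $U=e^{i\pi\Gamma/2}$. The Clifford-Fourier transform is the unitary operator $F=U\cF$ on $L^2(\RR^m)\otimes\Cl$. Its kernel is $K(x,\xi)=U_\xi\, e^{-i\la x,\xi\ra}$. For $a\in L^\infty(\RR^m)\otimes\Cl$, acting by left multiplication, we define
\[
T_a=F^{-1}aF=U^{-1}a(D)U .
\]
\end{defn}

In the notation of \cite{DX}, $F=\cF_-$. The reproducing kernel of $\cH_\ell$ is $Z_\ell(\la\omega,\eta\ra)$, where $Z_\ell=\frac{\ell+\lambda}{\lambda}C_\ell^\lambda$ and $|Z_\ell|\le\dim\cH_\ell\lesssim(1+\ell)^{m-2}$. Gegenbauer's expansion \cite[Section 11.5]{Wa} reads
\begin{equation}\label{Geg}
e^{-it\omega_1}=2^\lambda\Gamma(\lambda+1)\,t^{-\lambda}\sum_{\ell\ge0}(-i)^\ell J_{\ell+\lambda}(t)Z_\ell(\omega_1),\qquad\omega\in\mS .
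\end{equation}

Fix a real even $\chi\in C_c^\infty(-2,2)$ with $\chi=1$ on $[-1,1]$, and put $\varphi(t)=\chi(t)-\chi(2t)$. We use this $\varphi$ in \eqref{Hor}, and define $[a]_{C^s}$ in the same way with the H\"older norm. The letter $b$ always denotes one of $1,2,4,\dots$, and so does $R$ in sections \ref{spheres} and \ref{mult}. Set
\[
\Phi_1=\chi(\Lambda),\qquad\Phi_b=\varphi(\Lambda/b)\quad(b\ge2).
\]
We need three standard facts about the sphere.
\begin{enumerate}
\item[(S1)] $A$ is an elliptic classical pseudodifferential operator of order one, whose principal symbol is the length of the covector. Classical operators of order zero are bounded on $L^p(\mS)$ for $1<p<\infty$ \cite[Chapters XI, XII]{Ta}.
\item[(S2)] The kernel of $\chi(\Lambda/b)$, and hence that of $\Phi_b$, has $j$-th derivatives bounded by $C_{j,N}\,b^{m-1+j}(1+b|\omega-\eta|)^{-N}$ for all $j,N\ge0$ \cite[Section 2.6]{DaX}.
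\item[(S3)] If $|u^{(j)}(t)|\le C_j(1+t)^{-j}$ for all $j$ and $t\ge0$, then $u(\Lambda)$ is bounded on $L^p(\mS)$ for $1<p<\infty$, with a bound depending only on $m$, $p$ and the $C_j$ \cite[Section 3.3]{DaX}.
\end{enumerate}
If $Y$ has degrees at most $2b$, then $Y=\chi(\Lambda/2b)Y$, so (S2) and the Cauchy-Schwarz inequality give
\begin{equation}\label{const}
|Y(\omega)|^2\lesssim b^{m-1}\int_\mS(1+b|\omega-\eta|)^{-m}|Y(\eta)|^2\,d\eta .
\end{equation}

\section{Reduction to a scalar transform}\label{scalar}

Let $\sigma f(x)=f(-x)$ and define
\[
V=i^\Lambda,\qquad\Pi_\pm=\tfrac12\bigl(1\mp(\Gamma-\lambda)A^{-1}\bigr),\qquad Q=\sigma\Pi_++i^{m-2}\Pi_- .
\]
For a scalar function $a$ we put $M_a=V^{-1}a(D)V$.

\begin{prop}\label{factor}
One has $U=VQ$, and $Q^{\pm1}$ are bounded on $L^p(\mS)\otimes\Cl$ and on $L^p(\RR^m)\otimes\Cl$ for $1<p<\infty$. If $a=\sum_\mu a_\mu e_\mu$, then
\[
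T_a=Q^{-1}\Bigl(\sum_\mu e_\mu M_{a_\mu}\Bigr)Q .
\]
\end{prop}

\begin{proof}
On the two eigenspaces in $\cH_\ell\otimes\Cl$ we have $\Gamma-\lambda=-A$ and $\Gamma-\lambda=A$, so $\Pi_+$ and $\Pi_-$ are the projections onto them. There $U$ equals $i^{-\ell}=i^\ell(-1)^\ell$ and $i^\ell i^{m-2}$ respectively. Hence $U=VQ$ and $Q^{-1}=\sigma\Pi_++i^{2-m}\Pi_-$. The bounds follow from (S1). The last formula holds because $V$ commutes with the constants $e_\mu$.
\end{proof}

For $1<p<\infty$, therefore, $T_a$ is bounded on $L^p$ if and only if all the $M_{a_\mu}$ are. By \eqref{Geg}, the scalar transform $\cG=V\cF$ has the kernel $(2\pi)^{-m/2}G(x,\xi)$, where
\begin{equation}\label{G}
G(x,\xi)=V_x\,e^{-i\la x,\xi\ra}=2^\lambda\Gamma(\lambda+1)\,t^{-\lambda}\sum_{\ell\ge0}J_{\ell+\lambda}(t)Z_\ell(\la x',\xi'\ra),\quad t=|x||\xi| .
\end{equation}
This kernel is symmetric, and $\cG^2=V^2\cF^2=\sigma^2=1$. Thus $M_a=\cG a\cG$ and
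\begin{equation}\label{sym}
\int(M_af)\,h\,dx=\int a\,\cG f\,\cG h\,d\xi=\int f\,M_ah\,dx .
\end{equation}
In particular $M_a$ has the same norm on $L^p$ and on $L^{p'}$.

We also need the effect of $V$ on the coordinate functions. Multiplication by $\omega_k$ on $\mS$ is a sum $\omega_k^++\omega_k^-$, where $\omega_k^\pm$ maps $\cH_\ell$ to $\cH_{\ell\pm1}$. Then $[A,\omega_k]=\omega_k^+-\omega_k^-$ and $[A^2,\omega_k]=2(\omega_k^+-\omega_k^-)A+\omega_k$. It follows that
\begin{equation}\label{Egorov}
V\omega_kV^{-1}=-V^{-1}\omega_kV=i[A,\omega_k]=\tfrac i2\bigl([A^2,\omega_k]-\omega_k\bigr)A^{-1}.
\end{equation}

\section{Estimates for the kernel}\label{spheres}

We show that the pieces of $G$ with a given angular frequency cannot concentrate too much. For $t\ge0$ put
\[
g_{b,t}=\Phi_b\bigl(e^{-it\omega_1}\bigr),\qquad\kappa=(1+t/b)^{-(m-1)/2},
\]
and let $D(\theta)$ be the set of $\omega\in\mS$ within distance $\theta$ of $e_1$ or of $-e_1$.

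\begin{lem}\label{polar}
Let $0<\ve<1$. Uniformly in $b$ and $t$,
\[
\int_{D(\theta)}|Vg_{b,t}|^2\,d\omega\lesssim_\ve\theta\kappa^2\qquad\text{for }\theta\ge b^{\ve-1}.
\]
\end{lem}

\begin{proof}
Write $g=g_{b,t}$. We first show that
\begin{equation}\label{gbounds}
\|g\|_2\lesssim\kappa,\qquad|g(\omega)|\lesssim\kappa\quad\text{for }|\omega_1|\le\tfrac12 .
\end{equation}
For $t\le2(2b+\lambda)$ both follow from (S2). Let $t$ be larger. Since $|J_\nu(t)|\lesssim t^{-1/2}$ for $t\ge2\nu\ge1$ \cite[Section 13.74]{Wa}, formula \eqref{Geg} gives
\[
\|g\|_2^2\lesssim t^{-2\lambda-1}\sum_{\ell\le2b}\dim\cH_\ell\lesssim(b/t)^{m-1}.
\]
Next, split $g(\omega)=\int\Phi_b(\omega,\eta)e^{-it\eta_1}d\eta$ smoothly into a part with $|\eta_1|\le7/8$ and a part with $|\eta_1|\ge3/4$. In the first the phase has no critical point, and integration by parts with (S2) gives $O((b/t)^N)$ for every $N$. In the second $|\omega-\eta|\ge1/4$, so all derivatives of the amplitude are bounded uniformly in $b$, and stationary phase gives $O(t^{-(m-1)/2})$. This proves \eqref{gbounds}. The lemma follows at once if $\theta\ge1/4$ or if $b$ is bounded. We now assume that $\theta<1/4$ and that $b$ is large.

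Choose $\wt\varphi\in C_c^\infty(0,\infty)$ equal to $1$ on $[1/2,2]$, so that $Vg=V\wt\varphi(\Lambda/b)g$. The operator $V\wt\varphi(\Lambda/b)$ has the kernel $k(\la\omega,\eta\ra)$, where $k=\sum i^\ell u(\ell)Z_\ell$ and $u=\wt\varphi(\cdot/b)$. The three-term recurrence for Gegenbauer polynomials gives
\[
y\sum_\ell i^\ell u(\ell)Z_\ell(y)=i\sum_\ell i^\ell\,\frac{(\ell+2\lambda)u(\ell+1)-\ell\,u(\ell-1)}{2(\ell+\lambda)}\,Z_\ell(y).
\]
The fraction is $b^{-1}$ times a function of $\ell$ which, like $u$, is supported where $\ell\sim b$ and has $j$-th derivative $O(b^{-j})$. After $N$ such steps we obtain
\[
|k(y)|\lesssim_N b^{m-1}(b|y|)^{-N}.
\]
Write $g=g_1+g_2$, where $g_1$ is the restriction of $g$ to $\{|\eta_1|\le2\theta\}$. By \eqref{gbounds}, $\|g_1\|_2^2\lesssim\theta\kappa^2$. If $\omega\in D(\theta)$ and $|\eta_1|>2\theta$, then $|\la\omega,\eta\ra|\ge\theta\ge b^{\ve-1}$. Hence on $D(\theta)$, for $N$ large,
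\[
|V\wt\varphi(\Lambda/b)g_2|\lesssim b^{m-1-\ve N}\kappa\le b^{-1}\kappa\le\theta\kappa .
\]
Adding the two contributions finishes the proof.
\end{proof}

The next estimate is where the number $m-1$ originates.

\begin{prop}\label{product}
If $Y\in L^2(\mS)$ has degrees at most $2R$, then for all $b$, $t$ and $0<\ve<1$,
\[
\|Y\cdot Vg_{b,t}\|_2\lesssim_\ve R^{\lambda+\ve}\,\kappa\,\|Y\|_2 .
\]
\end{prop}

\begin{proof}
Put $r=\min(b,R)$ and $v=|Vg_{b,t}|^2$. For $\theta\ge1/r$ we have $r^\ve\theta\ge b^{\ve-1}$, so Lemma \ref{polar} gives $\int_{D(\theta)}v\lesssim r^\ve\theta\kappa^2$. We claim that
\[
\int_Cv\,d\omega\lesssim r^{\ve-1}\kappa^2\qquad\text{for every cap $C$ of radius $1/r$}.
\]
Let $\theta$ be the distance from the centre of $C$ to $\{\pm e_1\}$. If $\theta\le4/r$, then $C\subset D(5/r)$ and the claim holds. Otherwise the rotations fixing $e_1$ produce at least $c(r\theta)^{m-2}$ disjoint copies of $C$ in $D(2\theta)$. These rotations preserve $v$. Hence $\int_Cv\lesssim(r\theta)^{2-m}r^\ve\theta\kappa^2$, which proves the claim because $m\ge3$.

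One of the functions $Y$ and $Vg_{b,t}$ has degrees at most $2r$. Applying \eqref{const} to that one, and then using the claim, we get
\[
\int_\mS|Y|^2v\,d\omega\lesssim r^{m-1}\iint\frac{|Y(\omega)|^2\,v(\eta)}{(1+r|\omega-\eta|)^{m}}\,d\eta\,d\omega\lesssim r^{m-2+\ve}\kappa^2\|Y\|_2^2 .\qedhere
\]
\end{proof}

\section{The multiplier theorem}\label{mult}

\begin{thm}\label{main}
Let $m\ge3$ and $1<p<\infty$, and let $a$ take values in $\Cl$.
\begin{enumerate}
\item[(i)] If $s>m-1$, then $\|T_af\|_p\le C\,[a]_{H^s}\|f\|_p$.
\item[(ii)] If $s>m\,|1/p-1/2|$, then $\|T_af\|_p\le C\,[a]_{C^s}\|f\|_p$.
\end{enumerate}
The constant $C$ depends only on $m$, $p$ and $s$.
\end{thm}

The proof requires several lemmas. By an \emph{$R$-symbol} we mean a scalar function $a$, supported in $\{1/4\le|\xi|\le4\}$, with degrees at most $2R$ and with
\[
|\partial^\alpha a|\le C_\alpha R^{|\alpha|}\qquad\text{for all }\alpha .
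\]
Implicit constants below may depend on the $C_\alpha$, but not on $R$ or $b$. For an $R$-symbol, the operators $a(D)$ and $M_a$ change degrees by at most $2R$.

Given $R$, we consider only $b\ge R$ and use the partition of the identity
\[
\Theta_R=\chi(\Lambda/R)=\sum_{b'\le R}\Phi_{b'},\qquad\Theta_b=\Phi_b\quad(b>R).
\]
Fix a real radial $\psi\in C_c^\infty(\RR^m\setminus0)$ equal to $1$ on $\{1/4\le|\xi|\le4\}$.

\subsection{A family of metrics}
For each $b$ define
\[
X(x)=\frac{x}{\sqrt{b^2+|x|^2}},\qquad d(x,y)=\bigl||x|-|y|\bigr|+b\,|X(x)-X(y)|,\qquad\la x\ra=1+\frac{|x|}b .
\]
Note that $|X(x)-X(y)|\le|x-y|/b$ and $\la y\ra\le\la x\ra(1+d(x,y)/b)$.

A \emph{polar rectangle} is a set $\{r\omega:r\in J,\ \omega\in C\}$, where $J$ is an interval and $C$ is a cap. Let $\cM$ be the uncentred maximal operator over polar rectangles. It commutes with dilations. It is bounded on $L^q$ for $q>1$, since it is dominated by the composition of the maximal operators of the doubling measures $r^{m-1}dr$ and $d\omega$.

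\begin{lem}\label{geometry}
The ball $\{x:d(x,y)\le t\}$ lies in a polar rectangle of measure $O(t^m\la y\ra^{m-1})$. Moreover, the function $h_x=\Theta_b\bigl(\check\psi(\cdot-x)\bigr)$ satisfies, for every $n$,
\[
\|(1+d(x,\cdot))^nh_x\|_2\lesssim_n\la x\ra^{-(m-1)/2}.
\]
\end{lem}

\begin{proof}
If $|y|\le t$, the ball lies in the closure of $B_{2t}$. Otherwise its points satisfy $||x|-|y||\le t$ and
\[
|x'-y'|\le\frac{2|X(x)-X(y)|}{|X(y)|}\le\frac{2t\la y\ra}{|y|}.
\]
This proves the first statement. Next,
\[
h_x(y)=\int_\mS\Theta_b(y',\eta)\,\check\psi(|y|\eta-x)\,d\eta,\qquad d(x,y)\le2\bigl||y|\eta-x\bigr|+b|y'-\eta| .
\]
Hence (S2) gives, for every $N$,
\[
(1+d(x,y))^N|h_x(y)|\lesssim\int_\mS\frac{b^{m-1}\,d\eta}{(1+b|y'-\eta|)^m\,(1+||y|\eta-x|)^m}\lesssim\min\Bigl(1,\frac b{|y|}\Bigr)^{m-1}.
\]
The right side is $O(\la y\ra^{1-m})$. As $N$ is arbitrary, we may replace $\la y\ra$ by $\la x\ra$. Squaring and integrating with the help of the first statement gives the second.
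\end{proof}

\subsection{Commutators}
We now show that $M_a$ moves functions of degree about $b$ by a distance $O(R)$ in the metric $d$. A fixed power of $R$ may be lost, provided that it does not grow with the number of commutators.

\begin{lem}\label{comm}
Let $a$ be an $R$-symbol, $b\ge R$ and $n\ge0$. Then
\[
\|\ad_{|x|}^n(M_a)\|_{2\to2}\lesssim_nR^{m+n}.
\]
If $f$ has degrees in $[b/4,4b]$, then for $1\le k\le m$,
\[
\|\ad_{X_k}^n(M_a)f\|_2\lesssim_nR^{m+1}(R/b)^n\|f\|_2 .
\]
\end{lem}

\begin{proof}
We have $|\check a(z)|\lesssim_N(1+|z|/R)^{-N}$. The operator $V$ commutes with $|x|$, and the kernel of $\ad_{|x|}^n(a(D))$ is at most $|x-y|^n|\check a(x-y)|$ in modulus. This gives the first estimate.

The second estimate is trivial when $b\le C_nR$, because $X_k$ is bounded. So we assume that $b/R$ is large in terms of $n$. Call the operators $X_j$ and $L_{jl}/b$ \emph{letters}. The commutator of two letters is $b^{-1}$ times a linear combination of letters.

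We start with commutators of $a(D)$ with letters. Commuting with $X_j$ multiplies a kernel by $X_j(x)-X_j(y)$, which is at most $|x-y|/b$ in modulus. Commuting with $L_{jl}$ applies to the kernel the derivation $L_{jl}^{(x)}+L_{jl}^{(y)}$. This derivation sends each factor $X_i(x)-X_i(y)$ to zero or to plus or minus another such factor, and it replaces $a$ by $L_{jl}a$, which is $R$ times an $R$-symbol. Thus an $n$-fold commutator $B$ of $a(D)$ with letters has a kernel of size $O\bigl((R/b)^n(1+|x-y|/R)^{-m-1}\bigr)$, so that
\begin{equation}\label{letters}
\|B\|_{2\to2}\lesssim_nR^m(R/b)^n .
\end{equation}

Since $X_k$ is $\omega_k$ times a radial function, \eqref{Egorov} gives
\[
\wt X:=VX_kV^{-1}=P\cdot\frac bA,\qquad P=\frac i{2b}\bigl([A^2,X_k]-X_k\bigr).
\]
Here $P$ is a quadratic polynomial in the letters, with bounded coefficients, and it changes degrees by one. We have $\ad_{X_k}^n(M_a)=V^{-1}\ad_{\wt X}^n(a(D))V$.

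Suppose that $f$ has a single degree $\ell\in[b/4,4b]$. When $\ad_{\wt X}^n(a(D))f$ is expanded into products, every intermediate function has degrees within $2R+n$ of $\ell$. On such functions $b/A=(A^2/b^2)^{-1/2}$ differs by $O((R/b)^n)$ from $q(A^2/b^2)$, where $q$ is the Taylor polynomial of degree $n$ of $t^{-1/2}$ at $(\ell+\lambda)^2/b^2$. At the cost of an error $O((R/b)^n\|f\|_2)$ we may therefore replace $\wt X$ by
\[
P'=P\,q(A^2/b^2).
\]
This is a polynomial in the letters whose degree and coefficients are bounded in terms of $n$ and $m$.

Say that an operator has \emph{weight} $n$ if it is a linear combination of terms $b^{-j}w_1Bw_2$, where $w_1,w_2$ are words in the letters and $B$ is an $(n-j)$-fold commutator of $a(D)$ with letters. By the Leibniz rule, commuting with a letter, and hence with any word, raises the weight by one. So $\ad_{P'}^n(a(D))$ has weight $n$, and the number of terms, their coefficients and the lengths of the words are bounded. When a term is applied to $f$, all intermediate functions have degrees $O(b)$, and on such functions the letters are uniformly bounded. By \eqref{letters},
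\[
\|\ad_{\wt X}^n(a(D))f\|_2\lesssim_nR^m(R/b)^n\|f\|_2 .
\]
Finally, functions whose degrees differ by more than $4R+2n$ have orthogonal images. Summing over $\ell$ therefore costs a factor $O(R^{1/2})$.
\end{proof}

\subsection{A weighted Plancherel estimate}
For an $R$-symbol put
\[
|a|_R=\min\bigl(\|a\|_\infty,\ R^\lambda\|a\|_2\bigr).
\]

\begin{lem}\label{weighted}
Let $a$ be an $R$-symbol, $b\ge R$ and $0<\ve<1$. For $f\in L^2$ and $u\ge0$,
\[
\int|\Theta_bM_af|^2\,u\,dx\lesssim_\ve\bigl(R^{m/2+\ve}|a|_R^{1-\ve}\bigr)^2\int|f|^2\,\cM u\,dx .
\]
\end{lem}

\begin{proof}
Put $k_x=M_ah_x$ and $w_x=1+d(x,\cdot)/R$. Since $M_a=\psi(D)M_a$, formula \eqref{sym} gives $\Theta_bM_af(x)=\int fk_x$. We first claim that
\begin{equation}\label{unweighted}
\|k_x\|_2\lesssim R^{\ve/2}|a|_R\,\la x\ra^{-(m-1)/2}.
\end{equation}
With $\|a\|_\infty$ in place of $|a|_R$ this follows from Lemma \ref{geometry}. For the other bound, Plancherel's theorem gives
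\[
\|k_x\|_2^2=c\int_{1/4}^4\bigl\|a(\rho\,\cdot)\;V\Theta_b\bigl(e^{-i\rho\la x,\cdot\ra}\bigr)\bigr\|_{L^2(\mS)}^2\,\rho^{m-1}d\rho .
\]
If $b>R$, we rotate $x'$ to $e_1$ and apply Proposition \ref{product} with $t=\rho|x|$. If $b=R$, we apply it to each of the $1+\log_2R$ terms $\Phi_{b'}$ of $\Theta_R$ and use $1+t/b'\ge1+t/R$. This proves \eqref{unweighted}.

Next, for every $n$,
\begin{equation}\label{moments}
\|w_x^nk_x\|_2\lesssim_nR^{m+1}\la x\ra^{-(m-1)/2}.
\end{equation}
Indeed, let $E$ be multiplication by $(|\cdot|-|x|)/R$ or by $b(X_k-X_k(x))/R$. Then
\[
E^nM_ah_x=\sum_{j=0}^n\binom nj\ad_E^j(M_a)\,E^{n-j}h_x ,
\]
and Lemmas \ref{geometry} and \ref{comm} bound each term. For the second choice of $E$, note that $E^{n-j}h_x$ has degrees in $[b/4,4b]$ if $b>4nR$, while $E$ is itself bounded if $b\le4nR$.

By H\"older's inequality, $\|w_x^mk_x\|_2\le\|k_x\|_2^{1-m/n}\|w_x^nk_x\|_2^{m/n}$. Taking $n$ large and recalling that $|a|_R\lesssim1$, we obtain from \eqref{unweighted} and \eqref{moments}
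\[
|\Theta_bM_af(x)|^2\lesssim\bigl(R^\ve|a|_R^{1-\ve}\bigr)^2\la x\ra^{1-m}\int w_x(y)^{-2m}|f(y)|^2\,dy .
\]
Multiply by $u(x)$ and integrate. Since $\la y\ra\le\la x\ra w_x(y)$, Lemma \ref{geometry} gives
\[
\int\la x\ra^{1-m}w_x(y)^{-2m}u(x)\,dx\lesssim\la y\ra^{1-m}\sum_{j\ge0}2^{-j(m+1)}\int_{d(x,y)\le2^jR}u\,dx\lesssim R^m\cM u(y),
\]
and the lemma follows.
\end{proof}

\subsection{Summation}

\begin{lem}\label{sum}
Let $a_j$, $j\in\mathbb Z$, be $R$-symbols with the same constants $C_\alpha$, and let $a=\sum_ja_j(2^{-j}\cdot)$. For $1<p<\infty$ and $0<\ve<1$,
\[
\|M_a\|_{p\to p}\lesssim_{p,\ve}R^{m/2+\ve}\sup_j|a_j|_R^{1-\ve}.
\]
\end{lem}

\begin{proof}
By \eqref{sym} and interpolation we may assume $p>2$. Let $M_j$ be the operator with multiplier $a_j(2^{-j}\cdot)$. Let $\wt\Theta_b$ be the sum of the $\Theta_{b'}$ with $b'\ge R$ and $b/32\le b'\le32b$, and put $P_{j,b}=\psi(2^{-j}D)\wt\Theta_b$. Since $M_j$ changes degrees by at most $2R$,
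\[
M_af=\sum_{j,b}\Theta_bM_jf=\sum_{j,b}P_{j,b}\,\Theta_bM_j\,P_{j,b}f .
\]
The operators $\sum_j\pm\psi(2^{-j}D)$ and $\sum_b\pm\wt\Theta_b$ are bounded on $L^q$, $1<q<\infty$, uniformly in the signs and in $R$. This follows from the classical multiplier theorem and from (S3). Khinchin's inequality for two independent sequences of signs then gives
\begin{equation}\label{LP}
\Bigl\|\Bigl(\sum_{j,b}|P_{j,b}f|^2\Bigr)^{1/2}\Bigr\|_q\lesssim\|f\|_q .
\end{equation}
By the dual form of \eqref{LP},
\[
\|M_af\|_p^2\lesssim\sup_u\int\sum_{j,b}|\Theta_bM_jP_{j,b}f|^2\,u\,dx ,
\]
where $u\ge0$ runs over the unit ball of $L^{(p/2)'}$. Lemma \ref{weighted} applies to every $M_j$, because $V$, $\Theta_b$ and $\cM$ commute with dilations. It remains to observe that
\[
\int\sum_{j,b}|P_{j,b}f|^2\,\cM u\,dx\lesssim\|f\|_p^2
\]
by \eqref{LP} and the boundedness of $\cM$ on $L^{(p/2)'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
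By Proposition \ref{factor} it suffices to bound $M_a$ for scalar $a$. Normalize $[a]_{H^s}=1$ in case (i) and $[a]_{C^s}=1$ in case (ii). In both cases the functions $a_j(\xi)=\varphi(|\xi|)a(2^j\xi)$ are uniformly bounded and uniformly H\"older continuous. Regard them as functions of $(\rho,\omega)\in\RR\times\mS$, supported in $1/2\le\rho\le2$. Let
\[
S_R=\chi(D_\rho/R)\,\chi(\Lambda/R),\qquad S_{1/2}=0,\qquad a_{j,R}=\beta(\rho)\,(S_R-S_{R/2})a_j ,
\]
where $\beta\in C_c^\infty(1/4,4)$ equals $1$ on $[1/2,2]$. The $a_{j,R}$ are $R$-symbols by (S2). The standard approximation estimates in $\rho$ and in $\omega$ (see \cite[Chapter 4]{DaX} for the latter) give
\[
\|a_{j,R}\|_2\lesssim R^{-s}\ \text{ in case (i)},\qquad\|a_{j,R}\|_\infty\lesssim R^{-s}\ \text{ in case (ii)}.
\]
With $a^R=\sum_ja_{j,R}(2^{-j}\cdot)$ we have $a=\sum_Ra^R$ uniformly on $\RR^m\setminus0$.

In case (i), Lemma \ref{sum} gives, for every $\ve>0$,
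\[
\|M_{a^R}\|_{p\to p}\lesssim R^{m/2+\lambda-s+\ve}=R^{m-1-s+\ve}.
\]
In case (ii) it gives $\|M_{a^R}\|_{q\to q}\lesssim R^{m/2-s+\ve}$ for all $1<q<\infty$, while $\|M_{a^R}\|_{2\to2}\lesssim R^{-s}$. Interpolating with $q$ close to $1$ or to $\infty$, we get
\[
\|M_{a^R}\|_{p\to p}\lesssim R^{m|1/p-1/2|-s+2\ve}.
\]
In both cases the sum over $R=1,2,4,\dots$ converges for small $\ve$.
\end{proof}

\section{Sharpness of the exponents}\label{sharpness}

We need two lower bounds for $G_1(x)=G(x,e_1)$. We obtain them by taking a Laplace transform in the radial variable, a method introduced for these kernels in \cite{CDL}.

\begin{lem}\label{lower}
One has $\|G_1\|_{L^1(B_R)}\gtrsim R^m$ for all large $R$. Moreover, along a sequence $R\to\infty$, one has $\|G_1\|_{L^q(B_R)}\gtrsim R^\lambda$ for every $q\ge1$.
\end{lem}

\begin{proof}
Since $|J_\nu(t)|\le\min(1,(t/2)^\nu/\Gamma(\nu+1))$, the series \eqref{G} converges absolutely, with a polynomial bound in $t$. For $\operatorname{Re}z>0$ and $r=\sqrt{1+z^2}-z$ we have
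\[
\int_0^\infty e^{-zt}J_\nu(t)\,dt=\frac{r^\nu}{\sqrt{1+z^2}},\qquad\sum_{\ell\ge0}r^\ell Z_\ell(y)=\frac{1-r^2}{(1-2ry+r^2)^{m/2}} .
\]
Using $1-r^2=2rz$ and $1+r^2=2r\sqrt{1+z^2}$, we find
\begin{equation}\label{Laplace}
\Bigl|\int_0^\infty e^{-zt}\,t^\lambda G_1(t\omega)\,dt\Bigr|=\frac{\Gamma(\lambda+1)\,|z|}{|1+z^2|^{1/2}\,\bigl|\sqrt{1+z^2}-\omega_1\bigr|^{m/2}} .
\end{equation}

Let $\omega_1=\cos\theta$ with $\pi/6\le\theta\le\pi/3$, and take $z=\delta+i\sin\theta$ with $\delta$ small. Then $\sqrt{1+z^2}=\cos\theta+O(\delta)$. So $I(t)=\int_\mS|G_1(t\omega)|\,d\omega$ satisfies
\[
\int_0^\infty e^{-\delta t}t^\lambda I(t)\,dt\gtrsim\delta^{-\lambda-1}.
\]
As $V$ is unitary, $I(t)\le1$. Hence, for a large constant $C$, the same lower bound holds for the integral over $1/(C\delta)\le t\le C/\delta$. Taking $\delta=C/R$ proves the first statement.

For $\omega=e_1$ and real $z\to0$, the right side of \eqref{Laplace} is comparable to $z^{1-m}=z^{-2\lambda-1}$. Therefore $G_1(te_1)$ is not $o(t^\lambda)$. By \eqref{G}, $\Delta G_1=-G_1$, so the interior estimate for this equation bounds $|G_1(x)|$ by a constant times the integral of $|G_1|$ over the unit ball about $x$. This proves the second statement.
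\end{proof}

\begin{thm}\label{sharp}
Let $1<p<\infty$. In each of the following cases there is a scalar function $a$, supported in $\{1/2\le|\xi|\le2\}$, such that $T_a$ is unbounded on $L^p$:
\begin{enumerate}
\item[(i)] $m/2<s<m/p-1$, with $a\in H^s$;
\item[(ii)] $0<s<m\,|1/p-1/2|$, with $a\in C^s$.
\end{enumerate}
In particular, for no $s<m-1$ does \eqref{Hor} imply that $T_a$ is bounded on $L^p$ for all $1<p<\infty$.
\end{thm}

\begin{proof}
Suppose that there is no such $a$. By Proposition \ref{factor} and the closed graph theorem, $\|M_a\|_{p\to p}\lesssim\|a\|_{H^s}$, respectively $\|M_a\|_{p\to p}\lesssim\|a\|_{C^s}$, for all $a$ supported in the annulus.

(i) Choose $\eta\in\cS$ with $\int\eta(\xi)e^{-i\la z,\xi\ra}d\xi=1$ for $|z|\le2$. Let $a_R$ be $R^m\eta(R(\xi-e_1))$ times a fixed cutoff which is supported in the annulus and equals $1$ near $e_1$. Then $\|a_R\|_{H^s}\lesssim R^{s+m/2}$.

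Let $f$ and $h$ be bounded and supported in $B_R$. Then $Vf$ and $Vh$ are supported in $B_R$ as well, so $H=\cG f\,\cG h$ is the Fourier transform of an integrable function supported in $B_{2R}$. Hence $\int R^m\eta(R(\xi-e_1))H(\xi)\,d\xi=H(e_1)$. Since $G$ has polynomial growth, inserting the cutoff changes this integral by $O(R^{-N}\|f\|_p\|h\|_{p'})$ for every $N$. Now \eqref{sym} gives
\[
|\cG f(e_1)|\,|\cG h(e_1)|\lesssim R^{s+m/2}\|f\|_p\|h\|_{p'} .
\]
That is, $\|G_1\|_{L^{p'}(B_R)}\|G_1\|_{L^p(B_R)}\lesssim R^{s+m/2}$. By Lemma \ref{lower} and H\"older's inequality, the left side is at least $cR^{\lambda+m/p}$ along a sequence. Thus $s\ge m/p-1$, a contradiction.

(ii) We may assume $p<2$. Let $g=\sum_\nu\epsilon_\nu1_{Q_\nu}$, where the $Q_\nu$ are the unit lattice cubes in $B_R$ and the $\epsilon_\nu$ are independent random signs. Put $a=\varphi(|\xi|)\,\cG g$. Then $M_a\cG\psi=\varphi(|D|)g$, and Khinchin's inequality gives $\mathbb E\|\varphi(|D|)g\|_p^p\gtrsim R^m$. On the other hand, $V$ is unitary on $L^2(B_R)$, so
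\[
\sum_\nu\Bigl|\int_{Q_\nu}\partial_\xi^\alpha G(x,\xi)\,dx\Bigr|^2\le\|\partial_\xi^\alpha G(\cdot,\xi)\|_{L^2(B_R)}^2\lesssim R^{m+2|\alpha|}.
\]
Khinchin's inequality now gives $\mathbb E\|\partial^\alpha a\|_q^q\lesssim R^{q(m/2+|\alpha|)}$ for all $\alpha$ and all $q<\infty$. By the Sobolev embedding applied to $a(\cdot/R)$, we get $\mathbb E\|a\|_{C^s}^q\lesssim R^{q(s+m/2+m/q)}$. Hence $m/p\le s+m/2+m/q$ for all large $q$, again a contradiction.
\end{proof}

\begin{rem}
We do not settle the endpoint cases of Theorem \ref{main}. Nor do we determine the least Sobolev order that suffices for one fixed $p$; the order $m-1$ is sharp for the whole range $1<p<\infty$.
\end{rem}

\section{Multipliers of $L^1$}\label{secL1}

Let $\cZ$ be the span of $1$ and $e_1e_2\cdots e_m$. A basis element $e_\mu$ commutes with $e_ke_l$ exactly when $\mu$ contains both or neither of $k,l$. Hence, for each unit vector $\omega$,
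\begin{equation}\label{commutant}
\cZ=\{z\in\Cl:\ z\text{ commutes with }\omega\theta\text{ for all vectors }\theta\perp\omega\}.
\end{equation}

\begin{thm}\label{L1}
Let $m\ge3$ and $a\in L^\infty(\RR^m)\otimes\Cl$. Then $T_a$ is bounded on $L^1$ if and only if $a$ is the classical Fourier transform of a finite $\Cl$-valued measure and has the form
\begin{equation}\label{form}
a(\xi)=z_1(|\xi|)+\xi'\,z_2(|\xi|),
\end{equation}
where $z_1,z_2$ take values in $\cZ$, and $z_2=0$ if $m$ is odd. In particular, every scalar multiplier of $L^1$ is radial.
\end{thm}

We first prove the corresponding statement on the sphere.

\begin{lem}\label{sphereL1}
Let $Y$ be a $\Cl$-valued polynomial on $\mS$ such that $U^{-1}YU$ is bounded on $L^1(\mS)\otimes\Cl$. Then $Y(\omega)=z_1+\omega z_2$ with $z_1,z_2\in\cZ$, and $z_2=0$ if $m$ is odd.
\end{lem}

\begin{proof}
We identify unit covectors at $\omega$ with unit vectors $\theta\perp\omega$. By (S1) and \eqref{Egorov}, $V^{-1}\omega_kV$ is a classical operator of order zero with principal symbol $-\theta_k$. So $S=V^{-1}YV$ and $S'=\sigma S\sigma$ have the principal symbols $Y(-\theta)$ and $Y(\theta)$. The symbol of $\Pi_\pm$ is the projection $\pi_\pm=\frac12(1\pm i\omega\theta)$. With $c=i^{m-2}$, Proposition \ref{factor} gives $U^{-1}YU=P_1+\sigma P_2$, where
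\[
P_1=\Pi_+S'\Pi_++\Pi_-S\Pi_-,\qquad P_2=c\,\Pi_+S\Pi_-+c^{-1}\Pi_-S'\Pi_+ .
\]
Their principal symbols are
\[
p_1=\pi_+Y(\theta)\pi_++\pi_-Y(-\theta)\pi_-,\qquad p_2=c\,\pi_+Y(-\theta)\pi_-+c^{-1}\pi_-Y(\theta)\pi_+ .
\]
The kernel of $\sigma P_2$ is smooth near the diagonal, and that of $P_1$ is smooth away from it. Hence $P_1$ and $P_2$ are separately bounded on $L^1$. Rescaling local coordinates about a point $\omega$, we find in the limit that $p_j(\omega,\cdot)$, extended with homogeneity zero, is a Fourier multiplier of $L^1(\RR^{m-1})$. It is then continuous at the origin, hence constant. So $p_j=p_j(\omega)$ does not depend on $\theta$.

By their form, $p_1(\omega)$ commutes and $p_2(\omega)$ anticommutes with every $\omega\theta$. As $\omega$ also anticommutes with $\omega\theta$, \eqref{commutant} gives $p_1(\omega)\in\cZ$ and $p_2(\omega)\in\omega\cZ$. Replacing $\theta$ by $-\theta$ exchanges $\pi_+$ and $\pi_-$, so the formula for $p_2$ remains true with $c$ and $c^{-1}$ exchanged. For odd $m$ we have $c^{-1}=-c$, and therefore $p_2=0$.

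In all cases,
\begin{equation}\label{Ypi}
Y(\theta)\pi_+=\bigl(p_1(\omega)+c\,p_2(\omega)\bigr)\pi_+ ,
\end{equation}
and replacing $\omega$ by $-\omega$ gives a similar formula for $Y(\theta)\pi_-$. Adding the two, we see that $Y(\theta)$ lies in the algebra generated by $\cZ$, $\theta$ and $\omega$, for every $\omega\perp\theta$. For odd $m$ it even lies in $\cZ+\omega\theta\cZ$. Choose an orthonormal basis with $\theta=e_1$, take $\omega=e_2$ and $\omega=e_3$, and compare the coefficients of the $e_\mu$. Since an even $m$ is at least $4$, this yields
\[
Y(\theta)=z_1(\theta)+\theta z_2(\theta),\qquad z_1(\theta),z_2(\theta)\in\cZ,
\]
with $z_2=0$ for odd $m$.

Insert this in \eqref{Ypi} and multiply on the left by $\pi_+$ and by $\pi_-$. Since $\theta\pi_+=i\omega\pi_+$, and since $z\mapsto z\pi_+$ is injective on $\cZ$, we get
\[
z_1(\theta)=p_1(\omega),\qquad i\omega z_2(\theta)=c\,p_2(\omega)\qquad\text{whenever }\theta\perp\omega .
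\]
Any two vectors have a common unit normal because $m\ge3$. So $z_1$ and $z_2$ are constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{L1}]
Suppose that $T_a$ is bounded on $L^1$. We first show \eqref{form}. Dilations and the maps $f\mapsto\gamma f(\gamma^{-1}x\gamma)$, $\gamma\in\mathrm{Spin}(m)$, commute with $U$. So the multipliers $\gamma\,a(t\gamma^{-1}\xi\gamma)\gamma^{-1}$ define operators with the same $L^1$ norm as $T_a$. Average them against a function in $C_c^\infty(0,\infty)$ in $t$, and against a finite sum of matrix coefficients in $\gamma$. The resulting multipliers are smooth away from $0$, have finitely many degrees, and approximate $a$ in the weak$^*$ topology. Condition \eqref{form} is weak$^*$ closed, and we may also multiply by a smooth radial cutoff. We may thus assume that $a\in C_c^\infty(\RR^m\setminus0)$ and that $a$ has finitely many degrees.

Let $g$ be smooth on $\mS$, let $w\in C_c^\infty(\RR)$, and put $f_N(x)=w(|x|-N)g(x')$. For fixed $r$, as $N\to\infty$,
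\[
\bigl(a(D)Uf_N\bigr)((N+r)\omega)\to W(r,\omega)\,Ug(\omega),\qquad W(r,\omega)=\int\check a(z)\,w(r-\la z,\omega\ra)\,dz .
\]
The convergence is bounded, so it holds in $L^2(\mS)$, and we may apply $U^{-1}$. Divide the inequality $\|T_af_N\|_1\lesssim\|f_N\|_1$ by $N^{m-1}$. Fatou's lemma gives
\[
\int_\RR\|U^{-1}W(r,\cdot)\,Ug\|_{L^1(\mS)}\,dr\lesssim\|w\|_1\|g\|_{L^1(\mS)} .
\]
Now $\int W(r,\omega)e^{-i\rho r}dr=a(\rho\omega)\int w(r)e^{-i\rho r}dr$. Hence $U^{-1}a(\rho\,\cdot)U$ is bounded on $L^1(\mS)\otimes\Cl$ for every $\rho>0$, and Lemma \ref{sphereL1} gives \eqref{form}.

Now let $a$ be any bounded function of the form \eqref{form}, and write $a=a_1+a_2$ accordingly. Elements of $\cZ$ commute with $U$, so $T_{a_1}=a_1(D)$. This settles the case of odd $m$. For even $m$ we have $U^2=\sigma$, and the relation $\Gamma\xi=\xi(m-1-\Gamma)$ gives $U^{-1}\xi U=i^{1-m}\xi\sigma$. Therefore
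\[
T_a=a_1(D)+i^{1-m}a_2(D)\,\sigma .
\]
The first term preserves the even and odd parts of $\Cl$, and the second exchanges them. So $T_a$ is bounded on $L^1$ if and only if both $a_1(D)$ and $a_2(D)$ are. This holds exactly when $a$ is the Fourier transform of a finite measure.
\end{proof}

\section{Generalized translation and convolution}\label{secConv}

Following \cite{DX}, we define the translation and the convolution of $f,g\in\cS\otimes\Cl$ by
\[
F(\tau_yf)(\xi)=K(y,\xi)\,Ff(\xi),\qquad f*_{Cl}g=(2\pi)^{-m/2}\int_{\RR^m}\tau_yf\;g(y)\,dy .
\]
Both make sense in $L^2$ in every dimension, since $K(y,\cdot)$ has mean square one on each sphere. The hypothesis in the next theorem involves only the classical Fourier transform.

\begin{thm}\label{conv}
Let $1<p<\infty$, $s>m-1$ and $f,g\in\cS\otimes\Cl$. Then
\begin{gather*}
\|f*_{Cl}g\|_p\le C\,[\cF g]_{H^s}\|f\|_p,\qquad\|f*_{Cl}g\|_p\le C\,[\cF f]_{H^s}\|g\|_p,\\
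\|\tau_yf\|_p\le C\,\|(1-|y|^2\Delta)^{s/2}f\|_p ,
\end{gather*}
where $C$ depends only on $m$, $p$ and $s$. If $\int f=(2\pi)^{m/2}$ and $f_t=t^{-m}f(\cdot/t)$, then $f_t*_{Cl}h\to h$ in $L^p$ as $t\to0$, for every $h\in L^p\otimes\Cl$.
\end{thm}

\begin{proof}
Write $g=\sum g_\mu e_\mu$ and $Ff=\sum a_\nu e_\nu$ with scalar components. Then $F(f*_{Cl}g)=\sum_\mu Fg_\mu\,Ff\,e_\mu$. Since $F$ commutes with right multiplication by constants,
\begin{equation}\label{asmult}
f*_{Cl}g=\sum_\mu(T_{Fg_\mu}f)\,e_\mu=\sum_{\mu,\nu}(T_{a_\nu}g_\mu)\,e_\nu e_\mu .
\end{equation}
The unitary operator $U$ commutes with dilations, radial functions and $\Delta$. Hence $[Uu]_{H^s}=[u]_{H^s}$ for every $u$, and the first two estimates follow from Theorem \ref{main}. The third follows in the same way, because $u(\xi)=e^{-i\la y,\xi\ra}(1+|y|^2|\xi|^2)^{-s/2}$ satisfies \eqref{Hor} uniformly in $y$.

The operators $h\mapsto f_t*_{Cl}h$ extend to $L^p$ with bounds independent of $t$. For $h\in\cS\otimes\Cl$ they converge to $h$ in $\cS\otimes\Cl$, since $Ff_t=(Ff)(t\,\cdot)$ and $Ff(0)=1$. The last statement follows by density.
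\end{proof}

Finally, these estimates could not have been obtained from a Young inequality.

\begin{thm}\label{noYoung}
Let $m\ge3$.
\begin{enumerate}
\item[(i)] For $1<p<\infty$ and $y\ne0$, the translation $\tau_y$ is unbounded on $L^p$, and there is no inequality $\|f*_{Cl}g\|_p\le C\|f\|_p\|g\|_1$.
\item[(ii)] For scalar $g\in\cS$, the operator $f\mapsto f*_{Cl}g$ is bounded on $L^1$ if and only if $g$ is radial.
\end{enumerate}
\end{thm}

\begin{proof}
(i) The inequality would imply that $\tau_y$ is bounded, by letting $g$ tend to a point mass. So suppose that $\tau_y$ is bounded on $L^p$, and let $a$ be a component of $K(y,\cdot)$. The formula in Proposition \ref{factor} holds on Schwartz functions and shows that $M_a$ is bounded on $L^p$. By \eqref{sym} and interpolation it is bounded on $L^2$. Hence $K(y,\cdot)$ is bounded. Then $G(y,\rho\,\cdot)=Q^{-1}K(y,\rho\,\cdot)$ is bounded in $L^q(\mS)$, uniformly in $\rho$, for every $q<\infty$. This gives $\|G_1\|_{L^q(B_R)}\lesssim R^{m/q}$, which contradicts Lemma \ref{lower} when $q>m/\lambda$.

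(ii) By \eqref{asmult} the operator is $T_{Fg}$. If $g$ is radial, it is a classical convolution. Conversely, if it is bounded on $L^1$, then $Fg$ has the form \eqref{form} by Theorem \ref{L1}. Hence
\[
\cF g=U^{-1}Fg=z_1(|\xi|)+i^{1-m}\xi'z_2(|\xi|).
\]
The second term has no scalar part. As $\cF g$ is scalar, it is radial, and so is $g$.
\end{proof}

\end{document}
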